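\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\ce}[1]{\lceil #1\rceil}

\title{An Exact Shannon Bound for Weighted Edge Coloring\\
with Arbitrary Capacities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A switching network carries indivisible requests, each of which consumes
bandwidth at two ports. A basic design question is how many parallel
switches are needed for a given amount of traffic. We study this question
as weighted edge coloring: at every vertex, the edges of each color must
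fit within the capacity of that vertex. We determine the worst-case
number of colors exactly. If the total weight at every vertex of a
multigraph is at most $\rho>1/2$ times its capacity, then $\fl{3d/2}$
colors suffice, where $d=\ce{2\rho}-1$, and this is optimal for every
$\rho$. For an integer $\rho=n$, the answer is $3n-2$. This sharpens the
bound $3\ce{\rho}$ of Gajjala and Khan (2026) and removes their assumption
that all capacities are equal. With unequal capacities, the bound is
attained even by simple bipartite graphs, so their bipartite guarantee of
$(2+o(1))\rho$ colors does not extend to this setting. Our upper bound
also holds for list coloring and, in bipartite multigraphs, when an edge
has unrelated sizes at its two endpoints.
\end{abstract}

\section{Introduction}

In a three-stage Clos network, a request travels from an input switch to
an output switch through one middle switch. Requests may share a link as
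long as their total bandwidth does not exceed its capacity. If requests
could be split, the number of middle switches would only have to cover
the traffic at the busiest switch. Indivisible requests need more, because
bandwidth is lost to imperfect packing and because the two ends of a
request must agree on a middle switch. The same difficulty arises when
transfers between servers of different speeds are scheduled in rounds.

Weighted edge coloring models both tasks. Switches or servers are
vertices, requests are weighted edges, and middle switches or rounds are
colors. A coloring is feasible if, at every vertex, the total weight of
each color is at most the capacity of the vertex. The \emph{congestion}
$\rho$ is the largest ratio between the total weight at a vertex and its
capacity. When all weights and capacities equal $1$, it is the maximum
degree. In that case the worst-case number of colors is known exactly:
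it is $\rho$ for bipartite multigraphs by K\H{o}nig's theorem, and
$\fl{3\rho/2}$ for general multigraphs by Shannon's
theorem~\cite{Shannon}.

Work on the weighted problem has concentrated on equal capacities. For
bipartite multigraphs, Correa and Goemans~\cite{CG} obtained
$2.557\rho+o(\rho)$ colors, and Feige and Singh~\cite{FS} obtained
$\ce{9\rho/4}$. For general multigraphs, Feige and Singh obtained
$\ce{9\rho/4}+\mu$ colors, where $\mu$ is the maximum edge multiplicity,
and noted that a triangle with parallel edges can require almost $3\rho$.
Gajjala and Khan~\cite{GK} recently determined both leading coefficients.
They proved that $(2+o(1))\rho$ colors suffice for bipartite multigraphs
and that $3\ce{\rho}$ colors suffice in general.

These results leave the exact weighted counterpart of Shannon's bound
undetermined. They also do not cover unequal capacities, under which one
request can be negligible at one end and fill a link at the other. We ask:
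\begin{quote}
\emph{Exactly how many colors are needed for congestion $\rho$ when the
weights and capacities are arbitrary?}
\end{quote}

\subsection{Our Results}

We answer this question for every value of the congestion. We assume only
that each edge, on its own, fits at both of its endpoints. One color
suffices when $\rho\le1/2$.

\begin{theorem*}[Main result]
Let $\rho>1/2$ and $d=\ce{2\rho}-1$. Every loopless multigraph with
arbitrary weights and capacities and with congestion at most $\rho$ has a
feasible coloring with $\fl{3d/2}$ colors, which can be found in
polynomial time. This many colors are necessary for some multigraph with
equal capacities, and also for some simple bipartite graph with at most
two distinct capacities.
\end{theorem*}

For equal capacities, the improvement over~\cite{GK} is additive: it
removes the last two or three colors. For arbitrary capacities, we know of
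no earlier bound with the optimal coefficient. The theorem shows that a
Clos network whose switches have arbitrary link speeds needs exactly
$3n-2$ middle switches in the worst case to route all traffic of
congestion $n$. Bipartiteness, which lowers the coefficient from $3$ to
$2$ under equal capacities, does not save even one color here.

We prove the upper bound in a stronger form. Each edge may have its own
list of colors, and the required length of the list depends only on the
congestion at its two endpoints (Theorem~\ref{thm:upper}). For bipartite
multigraphs, the same lists suffice when the sizes of an edge at its two
endpoints are unrelated (Theorem~\ref{thm:unrelated}).

Our proof follows the plan of Feige and Singh~\cite{FS}: properly color a
subgraph of heavy edges, and then insert the other edges. Gajjala and
Khan~\cite{GK} apply Shannon's theorem to such a subgraph. They analyze the
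insertion of an edge through heavier edges, which they call witnesses,
that occupy distinct colors at one of its endpoints. Their argument uses
the fact that an inserted edge takes less than half of the capacity at
\emph{both} endpoints, which fails for unequal capacities. We instead
keep the heaviest edges at every vertex in distinct colors, whether or not
they belong to the subgraph, and we sharpen the count of colors that lack
room. For unrelated sizes, there is no common order in which to insert the
edges, and we use the stable matching method of Galvin~\cite{Galvin}.

\subsection{Further Related Work}

A second benchmark for equal capacities is the largest number $b$ of bins
needed to pack the edges at one vertex. Chung and Ross~\cite{CR}
conjectured that $2b-1$ colors suffice for bipartite multigraphs. The
coefficient of $b$ has been reduced from $41/16$~\cite{DGHK} to
$2.548$~\cite{CG}, $9/4$~\cite{FS}, $2.2223$~\cite{KS}, and
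$1.62+o(1)$~\cite{GK}, while the lower bound has risen from
$5/4$~\cite{NV} to $4/3$~\cite{GK}. The conjecture therefore holds for all
sufficiently large $b$. Our results concern congestion and do not settle
its remaining cases. Ferreira et al.~\cite{Ferreira} study the
complementary problem of minimizing the largest link load for a fixed
number of middle switches.

With arbitrary capacities, a single feasible color class is a
\emph{demand matching}. Shepherd and Vetta~\cite{SV} and
Parekh~\cite{Parekh} study the problem of finding one of maximum profit.
Partitioning all edges into demand matchings is the problem of routing
unsplittable flows in the fewest rounds, restricted to star networks.
Approximation algorithms for that problem on paths and trees appear
in~\cite{Elbassioni,KKW}. Many of them rely on the \emph{no-bottleneck
assumption}, that no weight exceeds the smallest capacity in the network.
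We do not need this assumption.

\section{Preliminaries}

An \emph{instance} consists of a finite loopless multigraph $G=(V,E)$, a
weight $w_e>0$ for every edge, and a capacity $c_v>0$ for every vertex.
We write $E(v)$ for the set of edges at $v$ and require $w_e\le c_v$ for
all $e\in E(v)$. The \emph{size} of $e$ at $v$ and the \emph{congestion}
of $v$ are
\[
  s_v(e)=\frac{w_e}{c_v}\in(0,1]
  \qquad\text{and}\qquad
  \rho_v=\sum_{e\in E(v)}s_v(e).
\]
The congestion of the instance is $\max_v\rho_v$.

\begin{definition}[Feasible Coloring]
In a possibly partial edge coloring, the \emph{load} $\lambda_v(\alpha)$
is the total size at $v$ of the edges in $E(v)$ with color $\alpha$. The
coloring is \emph{feasible} if every load is at most $1$. Given a finite
list $L(e)$ of colors for each edge, it is an \emph{$L$-coloring} if every
colored edge has a color from its list.
\end{definition}

The \emph{quota} of a vertex is $d_v=\max\{1,\ce{2\rho_v}-1\}$. It is a
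positive integer satisfying
\begin{equation}\label{eq:quota}
  \rho_v\le\frac{d_v+1}{2}.
\end{equation}
Fix one order of $E$ by nonincreasing weight, with ties broken
arbitrarily. At every vertex $v$, it lists $E(v)$ by nonincreasing size.

\begin{definition}[Leading and Trailing Edges]\label{def:leading}
The first $d_v$ edges of $E(v)$, or all of them if there are fewer, are
\emph{leading at $v$}. The others are \emph{trailing at $v$}. The
\emph{core} $F$ is the set of edges that are leading at both endpoints.
\end{definition}

For nonnegative integers $x$ and $y$, put
\[
  \varphi(x,y)=\max\{x,y\}+\fl{\min\{x,y\}/2}
  =\max\{x+\fl{y/2},\ y+\fl{x/2}\}.
\]
This function is nondecreasing in each argument, and
$\varphi(d,d)=\fl{3d/2}$. An edge coloring is \emph{proper} if edges with
a common endpoint have distinct colors. We use the following extension of
Shannon's theorem.

\begin{theorem}[Borodin, Kostochka, and Woodall~\cite{BKW}]\label{thm:bkw}
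If every edge $e=uv$ of a loopless multigraph has a list $L(e)$ of at
least $\varphi(\deg u,\deg v)$ colors, then the multigraph has a proper
$L$-coloring of all its edges.
\end{theorem}

\section{Coloring Framework}\label{sec:upper}

We first describe the argument for congestion two, where all of its steps
already appear.

\paragraph{Congestion Two.}
We claim that four colors suffice. Let every vertex mark its three
heaviest edges. The edges marked at both endpoints form a multigraph of
maximum degree at most three, so Shannon's theorem colors them properly
with four colors. Insert the other edges from heaviest to lightest,
keeping the marked edges at each vertex in distinct colors. An endpoint
that marked the current edge rules out at most two colors, and every other
color is empty there. An endpoint that did not mark it rules out at most
one. Indeed, if the edge has size $a$ there, two colors without room carry
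more than $2(1-a)$. A third marked edge and the current edge contribute at
least $2a$ more, which exceeds the congestion. The edge is unmarked at one
endpoint or both, so at most three colors are ruled out.

Four colors are necessary even for bipartite graphs with equal capacities,
by the example of congestion $39/20$ in~\cite{GK}.

\medskip

We now state the general upper bound.

\begin{theorem}\label{thm:upper}
Suppose that $|L(e)|\ge\varphi(d_u,d_v)$ for every edge $e=uv$ of an
instance. Then there is a feasible $L$-coloring of all edges.
\end{theorem}

The proof maintains the following property.

\begin{definition}[Separated Coloring]\label{def:separated}
A partial coloring is \emph{separated} if it is feasible and, at every
vertex, the colored leading edges have distinct colors. For an uncolored
edge $e\in E(v)$, we say that $v$ \emph{excludes} a color $\alpha$ for $e$
in either of two cases:
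\begin{itemize}
  \item $e$ is leading at $v$, and another leading edge at $v$ has color
        $\alpha$;
  \item $e$ is trailing at $v$, and $\lambda_v(\alpha)+s_v(e)>1$.
\end{itemize}
\end{definition}

A vertex $v$ excludes at most $d_v-1$ colors for a leading edge. For a
trailing edge it excludes only about half as many, because a few colors
cannot contain all of its leading edges.

\begin{lemma}\label{lem:trailing}
In a separated partial coloring, a vertex $v$ excludes at most
$\fl{d_v/2}$ colors for any uncolored edge that is trailing at $v$.
\end{lemma}

\begin{proof}
Let $e$ be such an edge, and write $d=d_v$ and $a=s_v(e)$. There are
exactly $d$ leading edges at $v$, and each has size at least $a$.
By~\eqref{eq:quota}, we have $(d+1)a\le(d+1)/2$, so $a\le1/2$.

Put $t=\fl{d/2}+1$, and note that $t\le d$ and $2t\ge d+1$. Suppose that
$v$ excludes $t$ colors for $e$. Each of them has load greater than $1-a$
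and contains at most one leading edge at $v$. Thus at least $d-t$ leading
edges are either uncolored or have other colors. Counting these edges and
$e$ as well, we obtain
\[
\begin{aligned}
  \rho_v&>t(1-a)+(d-t+1)a\\
        &=t-(2t-d-1)a\\
        &\ge t-\frac{2t-d-1}{2}=\frac{d+1}{2}.
\end{aligned}
\]
This contradicts~\eqref{eq:quota}.
\end{proof}

Combining the bounds at the two endpoints leaves a color for every edge
outside the core.

\begin{lemma}\label{lem:available}
Consider a separated partial coloring and an uncolored edge
$e=uv\notin F$ with $|L(e)|\ge\varphi(d_u,d_v)$. Some color in $L(e)$ is
excluded for $e$ by neither endpoint.
\end{lemma}

\begin{proof}
Since $e\notin F$, we may assume that it is trailing at $v$. By
Lemma~\ref{lem:trailing}, $v$ excludes at most $\fl{d_v/2}$ colors. If $e$
is leading at $u$, then $u$ excludes at most $d_u-1$ colors. Otherwise it
excludes at most $\fl{d_u/2}\le d_u-1$, where we use $d_u\ge1$. The total
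is at most
\[
  d_u-1+\fl{d_v/2}<\varphi(d_u,d_v).\qedhere
\]
\end{proof}

A color that is not excluded for a leading edge could still be filled by
trailing edges. The order of insertion prevents this.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The core has degree at most $d_v$ at each vertex $v$. By
Theorem~\ref{thm:bkw} and the monotonicity of $\varphi$, it has a proper
$L$-coloring. Every size is at most $1$, so this partial coloring is
separated.

Process the edges of $E\setminus F$ in the fixed order. Give the current
edge $e$ a color $\alpha\in L(e)$ provided by Lemma~\ref{lem:available}.
We check that the coloring remains separated at each endpoint $x$ of $e$.

If $e$ is trailing at $x$, then $\lambda_x(\alpha)+s_x(e)\le1$, because
$x$ does not exclude $\alpha$. The leading edges at $x$ are unaffected.

Suppose that $e$ is leading at $x$. Every edge already colored at $x$
either belongs to the core or precedes $e$, and in both cases it is
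leading at $x$. Since $x$ does not exclude $\alpha$, none of these edges
has color $\alpha$. Hence $e$ becomes the only edge of color $\alpha$ at
$x$, and both requirements hold.

By induction, the process ends with a feasible $L$-coloring of $E$.
\end{proof}

If the congestion is at most $\rho>1/2$, then every quota is at most
$d=\ce{2\rho}-1$. Giving every edge the same list of
$\varphi(d,d)=\fl{3d/2}$ colors proves the upper bound in the main result.
In this case the core can be colored in polynomial time by the
constructive proof of Shannon's theorem~\cite{Shannon}. The rest of the
algorithm consists of sorting and greedy insertion.

\begin{remark}
If an instance has at least one edge and can be colored feasibly with
$\mathrm{OPT}$ colors, then its congestion is at most $\mathrm{OPT}$. The
algorithm therefore uses at most $3\,\mathrm{OPT}-2$ colors.
\end{remark}

\section{Existence of Tight Instances}\label{sec:lower}

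\paragraph{Overview.}
We give two obstructions, one for each step of the upper bound. The first
is Shannon's triangle, which makes the coloring of the core expensive. The
second is bipartite and makes the insertion step expensive. It has many
vertices of large capacity, each of which fills $\fl{d/2}$ colors
completely. Whatever the coloring, some $d$ of these vertices fill the
same colors. A common neighbor of small capacity then needs $d$ further
colors.

\medskip

Fix $\rho>1/2$ and $d=\ce{2\rho}-1$, so that $d\ge1$ and $\rho>d/2$. The
weighted triangle appears in~\cite{FS,GK}. We give the version that covers
both parities of $d$.

\begin{lemma}\label{lem:triangle}
Some instance with unit capacities and congestion at most $\rho$ requires
$\fl{3d/2}$ colors.
\end{lemma}

\begin{proof}
Join the three pairs of a set of three vertices by $\fl{d/2}$, $\fl{d/2}$,
and $\ce{d/2}$ parallel edges. Give every edge weight
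$\min\{1,\rho/d\}>1/2$. Each vertex has degree at most $d$, so the
congestion is at most $\rho$. Any two of the $\fl{3d/2}$ edges share an
endpoint and have total weight greater than $1$. They must therefore have
distinct colors.
\end{proof}

We state the bipartite construction with separate parameters for its two
sides.

\begin{lemma}\label{lem:bipartite}
Let $p\ge1$ and $h\ge0$ be integers, and let $\sigma>p/2$ and $\tau>h$.
There is a simple bipartite instance with at most two distinct capacities
that requires at least $p+h$ colors and has the following form. One side
consists of \emph{hubs} of congestion at most $\tau$. The other consists
of \emph{clients} of congestion at most $\sigma$ and, if $h\ge1$,
\emph{leaves} of congestion $1$.
\end{lemma}

\begin{proof}
Put $k=p+h-1$, and take a set $H$ of $(p-1)\binom{k}{h}+1$ hubs of
capacity $1$. Join each hub to $h$ private leaves of capacity $1$ by edges
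of weight $1$. For every $p$-element set $S\subseteq H$, create a client
$u_S$ and join it to each hub in $S$ by an edge of weight
\[
  \varepsilon=\min\left\{1,\ (\tau-h)\Big/\binom{|H|-1}{p-1}\right\}.
\]
Give every client capacity $\varepsilon\cdot\max\{1,p/\sigma\}$. Since
$\sigma>p/2$, this capacity lies in $[\varepsilon,2\varepsilon)$. Thus
every edge fits at both endpoints, but no two edges at a client can share
a color. A client has congestion $p/\max\{1,p/\sigma\}\le\sigma$. A hub is
adjacent to $\binom{|H|-1}{p-1}$ clients, so its congestion is at most
$h+(\tau-h)=\tau$.

Suppose that there is a feasible coloring with $k$ colors. At each hub,
the edges to leaves receive $h$ distinct colors and fill them completely.
There are $\binom{k}{h}$ possible sets of such colors. By the choice of
$|H|$, some set $S$ of $p$ hubs has the same set $B$ of filled colors. The
$p$ edges at $u_S$ must have distinct colors outside $B$. Only $k-h=p-1$
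colors lie outside $B$, a contradiction.
\end{proof}

\begin{proof}[Proof of the main result]
The upper bound and the algorithm were given in Section~\ref{sec:upper},
and Lemma~\ref{lem:triangle} gives tightness for equal capacities. For
simple bipartite graphs, apply Lemma~\ref{lem:bipartite} with $p=d$,
$h=\fl{d/2}$, and $\sigma=\tau=\rho$. These choices are allowed because
$\rho>d/2\ge h$. Leaves occur only when $h\ge1$, in which case $\rho>1$.
The instance therefore has congestion at most $\rho$, and it requires
$d+\fl{d/2}=\fl{3d/2}$ colors.
\end{proof}

\begin{remark}
The function $\varphi$ in Theorem~\ref{thm:upper} is optimal also when the
two sides have different quotas. For $p\ge q\ge1$, take $h=\fl{q/2}$,
$\sigma=(p+1)/2$, and $\tau=(q+1)/2$ in Lemma~\ref{lem:bipartite}. All
quotas are at most $q$ on one side and at most $p$ on the other, and
$\varphi(p,q)$ colors are necessary.
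\end{remark}

\section{Conclusion and Future Directions}

We determined the worst-case number of colors in weighted edge coloring as
an exact function of the congestion. The answer is the same for
multigraphs with equal capacities, multigraphs with arbitrary capacities,
and simple bipartite graphs with arbitrary capacities. It does not
increase when the colors must be chosen from lists.

The exact function remains unknown for bipartite multigraphs with equal
capacities, where it is $(2+o(1))\rho$ by~\cite{GK}. Do $2n$ colors always
suffice for integer congestion $n$? Our bound confirms this only for
$n\le2$. Our bipartite obstruction violates the no-bottleneck assumption,
so the optimal bipartite coefficient under that assumption, which lies
between $2$ and $3$, is also undetermined. Finally, we do not know whether
Theorem~\ref{thm:unrelated} extends to multigraphs that are not bipartite.

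\section*{Declaration for the Use of AI}
This paper, including its proofs, was written by an AI system. The proofs
use no computation and have not been formally verified.

\appendix
\section{Bipartite Multigraphs with Unrelated Sizes}

We now let the two sizes of an edge be arbitrary numbers in $(0,1]$, which
need not come from a common weight. This covers requests that consume
different resources at their two ends. On a multigraph with two vertices,
the problem is two-dimensional vector bin packing.

\begin{theorem}\label{thm:unrelated}
Let $G$ be a bipartite multigraph with an arbitrary size $s_v(e)\in(0,1]$
for every vertex $v$ and every $e\in E(v)$. If
$|L(e)|\ge\varphi(d_u,d_v)$ for every edge $e=uv$, then there is a
feasible $L$-coloring of all edges.
\end{theorem}

\subsection{Preliminaries}

Congestions, loads, and quotas are defined from the sizes as before. Each
vertex $v$ now fixes its own order of $E(v)$ by nonincreasing $s_v$, and
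Definitions~\ref{def:leading} and~\ref{def:separated} refer to these
orders. The proofs of Lemmas~\ref{lem:trailing} and~\ref{lem:available}
never compare the orders of two vertices, so both lemmas remain valid. For
an edge set $X$, we write $X(v)=X\cap E(v)$ and $X+e=X\cup\{e\}$.

\subsection{Coloring Framework}

Color the core properly from its lists by Theorem~\ref{thm:bkw}. We then
process the colors one at a time. When color $\alpha$ is processed, let
$U$ be the set of uncolored edges whose lists contain $\alpha$. At this
point, only core edges have color $\alpha$.

For a vertex $v$ and a set $X\subseteq U(v)$, we define a selection
$C_v(X)\subseteq X$ and a base load $\beta_v(X)$ in two steps.
\begin{enumerate}
  \item If a core edge at $v$ has color $\alpha$, let $\beta_v(X)$ be its
        size and select no leading edge. Otherwise, if $X$ contains a
        leading edge at $v$, select the first one and let $\beta_v(X)$ be
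        its size. In the remaining case, let $\beta_v(X)=0$.
  \item List the edges of $X$ that are trailing at $v$ in the reverse of
        the order of $v$, so that their sizes are nondecreasing. Select
        the longest initial segment of total size at most $1-\beta_v(X)$.
\end{enumerate}
Giving color $\alpha$ to $C_v(X)$ keeps the coloring separated at $v$. The
selections also have the two properties needed for deferred acceptance.

\begin{lemma}\label{lem:choice}
For all $X\subseteq Y\subseteq U(v)$, the following hold.
\begin{enumerate}
  \item[(a)] $C_v(Y)\cap X\subseteq C_v(X)$.
  \item[(b)] If $C_v(Y)\subseteq X$, then $C_v(X)=C_v(Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since the first leading edge of a set is a largest one, we have
$\beta_v(X)\le\beta_v(Y)$.

For (a), let $e\in C_v(Y)\cap X$. If $e$ is leading, then no core edge at
$v$ has color $\alpha$, and $e$ is the first leading edge of $Y$. It is
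then also the first leading edge of $X$. If $e$ is trailing, the initial
segment ending at $e$ in the list for $X$ is contained in the
corresponding segment for $Y$. Its total size is therefore at most
$1-\beta_v(Y)\le1-\beta_v(X)$. In both cases $e\in C_v(X)$.

For (b), the first step has the same outcome for $X$ and $Y$, so the base
loads agree. The trailing edges selected from $Y$ form an initial segment
of the list for $X$. Any further trailing edge of $X$ is at least as large
as the first unselected trailing edge of $Y$, so it does not fit. The
second step thus has the same outcome as well.
\end{proof}

\subsection{Existence of a Stable Color Class}

The next lemma is a standard consequence of properties (a) and (b); see
\cite{GS,Roth,Fleiner}. We include its proof for completeness.

\begin{lemma}\label{lem:stable}
There is a set $K\subseteq U$ such that $C_v(K(v))=K(v)$ for every vertex
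$v$, and every $e\in U\setminus K$ has an endpoint $x$ with
$e\notin C_x(K(x)+e)$.
\end{lemma}

\begin{proof}
Let $V_1$ and $V_2$ be the two sides of $G$. Starting with $A_0=U$, define
\[
  P_i=\bigcup_{u\in V_1}C_u(A_i(u)),\qquad
  K_i=\bigcup_{v\in V_2}C_v(P_i(v)),\qquad
  A_{i+1}=A_i\setminus(P_i\setminus K_i).
\]
The set $A_i$ shrinks whenever $K_i\ne P_i$, so $K_j=P_j$ for some $j$.
Put $K=K_j$. Since $K_i\subseteq P_i$ and
$K_i\subseteq A_{i+1}\subseteq A_i$, property (a) gives
$K_i\subseteq P_{i+1}$ for every $i$.

Let $Q_i=P_0\cup\dots\cup P_i$. We show by induction that
$C_v(Q_i(v))=K_i(v)$ for every $v\in V_2$. This holds for $i=0$ by
definition. If it holds for $i$, then (a) gives
\[
  C_v(Q_{i+1}(v))\cap Q_i(v)\subseteq K_i(v)\subseteq P_{i+1}(v).
\]
Hence $C_v(Q_{i+1}(v))\subseteq P_{i+1}(v)\subseteq Q_{i+1}(v)$, and (b)
yields $C_v(Q_{i+1}(v))=C_v(P_{i+1}(v))=K_{i+1}(v)$.

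Put $Z_x=A_j(x)$ for $x\in V_1$ and $Z_x=Q_j(x)$ for $x\in V_2$. We have
$C_x(Z_x)=K(x)$ at every vertex, so (b) gives $C_x(K(x))=K(x)$. Every edge
of $U$ lies in $A_j$ or in $Q_j$. Thus each $e\in U\setminus K$ has an
endpoint $x$ with $e\in Z_x$. Applying (b) to $K(x)+e\subseteq Z_x$ gives
$C_x(K(x)+e)=K(x)$, which does not contain $e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unrelated}]
After coloring the core, process every color $\alpha$ that occurs in a
list, and assign it to the set $K$ given by Lemma~\ref{lem:stable}. Since
$K(v)=C_v(K(v))$ at every vertex, the coloring stays separated.

Suppose that an edge $e$ is uncolored at the end. Then $e\notin F$. Fix
any $\alpha\in L(e)$. When $\alpha$ was processed, $e$ belonged to
$U\setminus K$, so $e\notin C_x(K(x)+e)$ for some endpoint $x$. If $e$ is
leading at $x$, then either a core edge at $x$ has color $\alpha$ or
$K(x)$ contains an earlier leading edge. If $e$ is trailing at $x$, then
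the base load, the trailing edges of $K(x)$ listed before $e$, and $e$
itself have total size greater than $1$. Hence
$\lambda_x(\alpha)+s_x(e)>1$.

In both cases, $x$ excludes $\alpha$ for $e$ in the final coloring. This
holds for every $\alpha\in L(e)$, contradicting
Lemma~\ref{lem:available}. All edges are therefore colored.
\end{proof}

\end{document}
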